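\documentclass[12pt]{amsproc}
\usepackage{amssymb}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{corollary}[theorem]{\sc Corollary}
\begin{document}
\title[Coprime commutators]{Coprime commutators and Sylow subgroups of finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract} We prove that in every finite group $G$ the Sylow subgroups of $\delta_k^*(G)$, the $k$th iterated nilpotent residual, are generated by powers of $\delta_k^*$-commutators. It follows that if all $\delta_k^*$-commutators are $\pi$-elements, where $\pi$ is any set of primes, then $\delta_k^*(G)$ is a $\pi$-group. The first statement was conjectured by Acciarri, Shumyatsky and Thillaisundaram, and the second by Shumyatsky. The proof uses the classification of finite simple groups.
\end{abstract}
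\maketitle

\section{Introduction}
Let $w$ be a group word and $G$ a finite group. The values of $w$ generate the verbal subgroup $w(G)$, but the orders of the generators of a group usually say little about the order of the group. The situation is better when the Sylow subgroups of $w(G)$ can be recovered from the $w$-values. For the word $[x,y]=x^{-1}y^{-1}xy$ this is achieved by the Focal Subgroup Theorem. Acciarri, Fern\'andez-Alcober and Shumyatsky \cite{focal} showed that for any outer commutator word $w$ the Sylow subgroups of $w(G)$ are generated by powers of $w$-values. Their proof relies on the solution of the Ore Conjecture.

We are concerned with the same problem for the coprime commutators introduced by Shumyatsky in \cite{shum}. By definition, all elements of $G$ are $\delta_0^*$-commutators. For $k\geq1$ the $\delta_k^*$-commutators are the elements $[a,b]$, where $a$ and $b$ are powers of $\delta_{k-1}^*$-commutators and $(|a|,|b|)=1$. They generate a subgroup $\delta_k^*(G)$. By \cite[Theorem 2.6]{shum} this is the smallest normal subgroup whose quotient is soluble of Fitting height at most $k$.

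That description rests on \cite[Theorem 2.4]{shum}: if $|\pi|\leq2$ and all $\delta_k^*$-commutators are $\pi$-elements, then $G$ is soluble and $\delta_k^*(G)\leq O_\pi(G)$. Shumyatsky conjectured that the inclusion holds for every set of primes $\pi$, and noted that it does when $G$ is soluble. Later Acciarri, Shumyatsky and Thillaisundaram \cite[Lemma 2.6]{ast} proved the following stronger statement for soluble groups and conjectured it for all finite groups.

\medskip
{\it If $|G|=p^an$, where the prime $p$ does not divide $n$, and $P$ is a Sylow $p$-subgroup of $G$, then $P\cap\delta_k^*(G)$ is generated by $n$th powers of $\delta_k^*$-commutators.}
\medskip

In this paper we prove both conjectures (Theorems \ref{main} and \ref{pi}). In fact the statement on Sylow subgroups holds for every subgroup generated by $\delta_k^*$-commutators, normal or not.

The approach suggested in \cite{shum} and \cite{ast} was to show first that every element of a nonabelian simple group is a commutator of elements of coprime orders. This is known for the alternating groups \cite{shum,ls}, for the groups $L_2(q)$ and the simple groups of order less than $10^7$ \cite{ps}, and for the Suzuki groups (see the introduction of \cite{km}). As far as we know it is open in general, and we neither prove nor use it. We show instead that the Sylow subgroups of a simple group are generated by suitable elements. This weaker property can be established by induction, and it is sufficient for our purposes.

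\section{$\delta_k^*$-Commutators and Sylow subgroups}
Apart from the algebraic groups in Section 4, all groups are finite. Let $X_k(G)$ be the set of those $x\in G$ for which $\langle x\rangle$ is a Hall subgroup of $\langle c\rangle$ for some $\delta_k^*$-commutator $c$. Every $\delta_{k+1}^*$-commutator is a $\delta_k^*$-commutator, so
$$G=X_0(G)\supseteq X_1(G)\supseteq X_2(G)\supseteq\cdots.$$
We write $X(G)$ for the set at which this chain stabilizes.

The following properties of $X_k(G)$, and hence of $X(G)$, will be used freely. The set is invariant under automorphisms of $G$. Together with $x$ it contains every generator of $\langle x\rangle$ and the $\pi$-part of $x$ for every $\pi$. If $H\leq G$, then $X_k(H)\subseteq X_k(G)$. Finally, an epimorphism $G\to\bar G$ maps $X_k(G)$ onto $X_k(\bar G)$. To see this, one checks by induction that $\delta_k^*$-commutators lift to $\delta_k^*$-commutators: preimages of two elements of coprime orders can be replaced by powers that are still preimages and have coprime orders.

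Given a subset $Y$ of $G$, we say that a subgroup $H$ is \emph{$Y$-generated} if $H=\langle H\cap Y\rangle$. Our first lemma is a version of \cite[Lemma 2.3]{shum} for sections.

\begin{lemma}\label{section} Let $K\trianglelefteq H\leq G$ and let $V$ be an abelian $\pi$-subgroup of $H/K$. Suppose that $V$ is normalized by a $\pi'$-element $y\in H/K$ which has a preimage in $H\cap X_k(G)$. Then every element of $[V,y]$ has a preimage in $H\cap X_{k+1}(G)$.
\end{lemma}
\begin{proof} Choose a preimage $x\in H\cap X_k(G)$ of $y$ which is a $\pi'$-element. We show by induction on $j\leq k+1$ that every $w\in[V,y]$ has a preimage in $H\cap X_j(G)$. The case $j=0$ is trivial. Assume the claim for some $j\leq k$. Since $V=C_V(y)\times[V,y]$, we can write $w=[v,y]$ with $v\in[V,y]$. Choose a preimage $a\in H\cap X_j(G)$ of $v$ which is a $\pi$-element. Then $[a,x]$ is a $\delta_{j+1}^*$-commutator that lies in $H$ and maps to $w$.
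\end{proof}

\begin{lemma}\label{action} Let $G$ be a group and $X=X(G)$.
\begin{enumerate}
\item An element of odd order inverted by an involution of $X_k(G)$ belongs to $X_{k+1}(G)$. If the involution is in $X$, so is the element.
\item If a $p'$-element $x\in X$ normalizes a $p$-subgroup $Q$, then $[Q,x]$ is $X$-generated. If $Q$ is abelian, then $[Q,x]\subseteq X$.
\end{enumerate}
\end{lemma}
\begin{proof} Part (1) and the abelian case of (2) are instances of Lemma \ref{section} with $K=1$. In general put $R=[Q,x]$. Then $R=[R,x]$, and we apply the lemma with $H=R\langle x\rangle$, $K=\Phi(R)$ and $V=R/\Phi(R)$.
\end{proof}

The next argument comes from the proof of \cite[Theorem 2.4]{shum}. We add a step for $L_2(3^f)$, where elements of order 3 need not be real.

\begin{lemma}\label{small} Let $G$ be one of the groups $L_2(q)$ with $q\geq4$, $Sz(q)$ with $q\geq8$, $SL_3(q)$, or $SU_3(q)$ with $q\geq3$. Then all involutions of $G$ belong to $X(G)$.
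\end{lemma}
\begin{proof} Each of these groups has one class of involutions. We may omit $SU_3(q)$ with $q$ even, since it contains $L_2(q)$. Suppose that the involutions lie in $X_k(G)$. By Lemma \ref{section} they lie in $X_{k+1}(G)$ as soon as some element $y\in X_k(G)$ of odd order normalizes, but does not centralize, an elementary abelian 2-subgroup $V$.

For $Sz(q)$, and for $L_2(q)$ with $q$ even, let $V$ be the centre of a Sylow 2-subgroup and let $y\in N_G(V)$ have order $q-1$. For $L_2(q)$ with $q$ odd take $V\langle y\rangle\cong A_4$. The other groups contain $S_4$, and we take $V\langle y\rangle$ to be its subgroup $A_4$. Unless $G=L_2(3^f)$, the element $y$ is inverted by an involution, and so $y\in X_k(G)$.

If $G=L_2(3^f)$, let $U$ be the Sylow 3-subgroup containing $y$ and let $h$ be an element of prime order in a complement to $U$ in $N_G(U)$. Then $h$ is an involution, or has odd order and is inverted by an involution. Thus $h\in X_k(G)$, and $y\in U=[U,h]\subseteq X_k(G)$.
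\end{proof}

\begin{lemma}\label{perfect} A perfect group $G$ is generated by $X(G)$.
\end{lemma}
\begin{proof} Put $\bar G=G/\langle X(G)\rangle$. Then $X(A)=1$ for every section $A$ of $\bar G$. By Thompson's classification \cite{thompson}, all minimal simple groups occur in Lemma \ref{small}. Hence $\bar G$ is soluble, and so $\bar G=1$.
\end{proof}

Call a nonabelian simple group $S$ \emph{good} if all its Sylow subgroups are $X(S)$-generated. The following proposition reduces our problem to simple groups. It is also the inductive tool for dealing with them. The first step of its proof is a lifting argument from \cite{focal}.

\begin{proposition}\label{reduction} Let $H$ be an $X_k(G)$-generated subgroup of $G$ whose nonabelian composition factors are good. Then every Sylow subgroup of $H$ is $X_k(G)$-generated.
\end{proposition}
\begin{proof} Let $A$ be a quotient of $H$ and let $Y$ be the image of $H\cap X_k(G)$ in $A$. This is a normal generating subset of $A$. It contains $X(A)$ and is closed under taking $\pi$-parts. We prove by induction on $|A|$, for all primes $p$ at once, that a Sylow $p$-subgroup $P$ of $A$ coincides with $P_0=\langle P\cap Y\rangle$. This is clear if $A$ is abelian. Otherwise choose a minimal normal subgroup $N$ of $A$ inside $A'$.

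By induction $PN/N$ is generated by images of elements of $Y\cap PN$, and these can be taken to be $p$-elements. Each of them is conjugate under $N$ to an element of $P$. Therefore
$$P=P_0(P\cap N).$$
If $N$ is a $p'$-group, we are done. If $N$ is a direct product of nonabelian simple groups $S_i$, then $P\cap N$ is the product of the groups $P\cap S_i$. These lie in $P_0$ because $S_i$ is good and $X(S_i)\subseteq Y$.

It remains to consider the case where $N$ is an abelian $p$-group. If some $p'$-element of $Y$ acts nontrivially on $N$, then $N\cap Y\neq1$ by Lemma \ref{section}. In this case $N=\langle N\cap Y\rangle\leq P_0$. Otherwise the image of $Y$ in the proper quotient $A/C_A(N)$ consists of $p$-elements. The inductive hypothesis for the other primes shows that this quotient is a $p$-group, whence $N\leq Z(A)$. Now $N\leq P\cap Z(A)\cap A'\leq P'$ by transfer \cite[IV.2.2]{hup}. Thus $P=P_0\Phi(P)$, and so $P=P_0$.
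\end{proof}

The proof of the next theorem occupies Sections 3--5.

\begin{theorem}\label{simple} Every nonabelian finite simple group is good.
\end{theorem}

Our main results follow from it at once.

\begin{theorem}\label{main} Let $k\geq0$ and let $G$ be a finite group of order $p^an$, where the prime $p$ does not divide $n$. Let $H$ be any subgroup generated by $\delta_k^*$-commutators of $G$. Then each Sylow $p$-subgroup of $H$ is generated by $n$th powers of $\delta_k^*$-commutators of $G$. In particular, this is true of $P\cap\delta_k^*(G)$ for every Sylow $p$-subgroup $P$ of $G$.
\end{theorem}
\begin{proof} By Proposition \ref{reduction} and Theorem \ref{simple}, a Sylow $p$-subgroup of $H$ is $X_k(G)$-generated. If $x$ is a nontrivial $p$-element of $X_k(G)$, then $\langle x\rangle=\langle c^n\rangle$ for some $\delta_k^*$-commutator $c$.
\end{proof}

\begin{theorem}\label{pi} Let $k\geq1$, let $\pi$ be any set of primes and let $G$ be a finite group. The following are equivalent.
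\begin{enumerate}
\item All $\delta_k^*$-commutators of $G$ are $\pi$-elements.
\item $\delta_k^*(G)\leq O_\pi(G)$.
\item $G/O_\pi(G)$ is soluble of Fitting height at most $k$.
\end{enumerate}
\end{theorem}
\begin{proof} If (1) holds and $p\notin\pi$, then the Sylow $p$-subgroups of $\delta_k^*(G)$ are trivial by Theorem \ref{main}. This gives (2), and the converse is obvious. Conditions (2) and (3) are equivalent by \cite[Theorem 2.6]{shum}.
\end{proof}

Thus the solubility criterion of \cite[Theorem 2.4]{shum} extends to exactly those sets $\pi$ for which all $\pi$-groups are soluble. The order of a nonabelian simple group is even and is divisible by 3 or 5, so we have the following special case.

\begin{corollary} Let $G$ be a finite group and $k\geq1$. If all $\delta_k^*$-commutators of $G$ have odd order, or all have order prime to $15$, then $G$ is soluble.
\end{corollary}

\section{Commutators in the alternating groups}
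We begin the proof of Theorem \ref{simple} with the alternating groups. The result we need is a consequence of \cite[Theorem 3.1]{shum}, but there is a short direct proof.

\begin{lemma}\label{alt} Let $n\geq5$. The set $X(A_n)$ contains all involutions of $A_n$, and all elements of odd order having two cycles of equal length, fixed points being counted as cycles. The group $A_n$ is good.
\end{lemma}
\begin{proof} Let $y\neq1$ have odd order and two cycles of equal length. These cycles are interchanged by an odd involution $\tau$ commuting with $y$. There is an involution $s\in S_n$ that inverts $y$ and commutes with $\tau$. One of $s$ and $s\tau$ is even, so $y$ is inverted by an involution of $A_n$.

An involution $t\in A_n$ lies in a copy of $A_4$ acting naturally on each of its nontrivial orbits. An element $y$ of order 3 in this subgroup has two 3-cycles or two fixed points. So if all involutions lie in $X_k(A_n)$, then $y$, and therefore $t$, lies in $X_{k+1}(A_n)$. The first assertion follows.

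A Sylow 2-subgroup of $S_n$ has the form $B\rtimes R$. Here $B$ is generated by $m=\lfloor n/2\rfloor$ disjoint transpositions, and $R\leq A_n$ is isomorphic to a Sylow 2-subgroup of $S_m$. Hence the Sylow 2-subgroup $(B\cap A_n)R$ of $A_n$ is generated by involutions.

For odd $p\leq n$ a Sylow $p$-subgroup $P$ is generated by elements of order $p$. If $n\geq p+2$, each of these has two cycles of equal length. If $n\leq p+1$, then $|P|=p\geq5$, and $P$ is normalized by a product of two disjoint cycles of length $(p-1)/2$ which acts on it faithfully. A power $y$ of this product having prime order lies in $X(A_n)$, and $P=[P,y]$.
\end{proof}

\section{Commutators in the groups of Lie type}
We continue by induction on the order. In this section and the next, $S$ is a nonabelian simple group such that all smaller nonabelian simple groups are good. Let $G$ be a quasisimple group with $G/Z(G)=S$, and put $X=X(G)$. Let $p$ be a prime dividing $|S|$ and $P$ a Sylow $p$-subgroup of $G$. It suffices to show, for one such $G$ of our choice, that $P$ is $X$-generated. When this has been done we say that $p$ is \emph{settled}. Proposition \ref{reduction} and Lemma \ref{perfect} give the following.

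\begin{lemma}\label{proper} Let $H$ be a proper subgroup of $G$ which is $X$-generated, for instance a perfect one. Then the Sylow subgroups of $H$ are $X$-generated. If $|G:H|$ is prime to $p$, then $p$ is settled.
\end{lemma}

Now let $S$ be of Lie type over a field of order $q$ and characteristic $r$. The Tits group is left to the next section. Unless stated otherwise, $G=\mathbf G^F$, where $\mathbf G$ is a simple simply connected algebraic group with Weyl group $W$ and $F$ is a Steinberg endomorphism. In view of the exceptional isomorphisms, we can assume that $\mathbf G^F$ is quasisimple, that $G\neq Sp_4(3)$ (as $PSp_4(3)\cong U_4(2)$), and that type $B_n$ in characteristic 2 is regarded as $C_n$. Standard facts on these groups, their tori and their orders are taken from \cite{gls} and \cite[Part III]{mt}. For the Suzuki and Ree groups see also \cite[Chapter 4]{wilson}.

A transvection of $SL_3(q)$ is an involution or has odd order and is inverted by an involution. By Lemmas \ref{action} and \ref{small} it belongs to $X(SL_3(q))$. We will use this several times.

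\begin{lemma}\label{defining} The prime $r$ is settled.
\end{lemma}
\begin{proof} Suppose first that $G$ has twisted rank one. By Lemma \ref{action} it suffices to find an $r'$-element $h\in X\cap N_G(P)$ with $P=[P,h]$. In $L_2(q)$ and $Sz(q)$ take an element of prime order in a complement to $P$ in $N_G(P)$. In ${}^2G_2(q)$ take an element of order $(q-1)/2$; it lies in a subgroup $L_2(q)$. In $SU_3(q)$, with the antidiagonal form, take $\mathrm{diag}(\lambda,1,\lambda^{-1})$, where $\lambda\in\mathbb F_q^*$ has prime order. In each case $h$ has no nontrivial fixed points on $P/\Phi(P)$. Moreover, in a group listed in Lemma \ref{small}, $h$ is an involution or an element of odd order inverted by an involution. So $h\in X$.

Let the twisted rank be at least two. The group $P$ is generated by root subgroups $U_\alpha$ of $G$, and $U_\alpha$ is a Sylow subgroup of $L_\alpha=\langle U_\alpha,U_{-\alpha}\rangle$. If $L_\alpha$ is perfect, then $U_\alpha$ is $X$-generated by Lemma \ref{proper}. So we can assume that $q\leq3$. If $G$ is linear or exceptional and $L_\alpha$ is not perfect, then $U_\alpha$ is a root subgroup of a subgroup $SL_3(q)$; for the short roots of $G_2(3)$ one applies a graph automorphism. Hence $U_\alpha\subseteq X$.

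There remain the unitary, symplectic and orthogonal groups, of dimensions at least 4, 6 and 7 respectively. Let $Q$ be the unipotent radical of the stabilizer of a maximal totally singular subspace $M$, and put $m=\dim M$. The derived group $L$ of a Levi complement is of type $SL_m(q^2)$ with $m\geq2$ in the unitary case, and of type $SL_m(q)$ with $m\geq3$ otherwise. Thus $L$ is perfect, and $QL$ has index prime to $r$. Up to duality and field of definition, $Q$ has an $L$-invariant series whose factors are among $M$, $S^2M$, $\Lambda^2M$ in the symplectic and orthogonal cases, and among $M$, $M\otimes M^{(q)}$ in the unitary case. None of these has a trivial composition factor. Hence $QL$ is perfect and Lemma \ref{proper} applies.
\end{proof}

\begin{lemma}\label{sl2} Let $L\cong SL_2(s)$ be a subgroup of $G$. If $s\leq3$, assume that the unipotent elements of $L$ belong to $X$. Then $X$ contains every element of $L$ whose image in $L_2(s)$ is an involution.
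\end{lemma}
\begin{proof} For $s\geq4$ use Lemma \ref{small} and the fact that the preimages of an involution generate the same cyclic group. For $s=2$ there is nothing to prove. For $s=3$ the quaternion group $O_2(L)$ is $X$-generated by Lemma \ref{action}, and its elements of order 4 are conjugate in $L$.
\end{proof}

\begin{lemma}\label{torus} Suppose that $G$ is not a Suzuki or Ree group and that $p$ divides $q^2-1$. Then $p$ is settled.
\end{lemma}
\begin{proof} Choose $\epsilon=\pm1$ so that $v=\epsilon q$ is congruent to 1 modulo $p$, and modulo 4 if $p=2$. Since $W$ is transitive on the bases of the root system, there is an $F$-stable maximal torus $\mathbf T$ on whose character group $F$ acts as $v\sigma$, where $\sigma$ is an automorphism of the root system preserving a base $\Delta$. Put $T=\mathbf T^F$ and $N=N_G(\mathbf T)$. Then $N/T\cong C_W(\sigma)$ is a Coxeter group. It is generated by the longest elements $w_J$ corresponding to the orbits $J$ of $\sigma$ on $\Delta$. In particular $N$ is not perfect, so $N\neq G$.

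We recall why $|G:N|$ is prime to $p$. Let $d_i$ be the degrees of $W$ and $\eta_i$ the eigenvalues of $\sigma$ on the corresponding basic invariants. Then
$$|G|_{r'}=\pm\prod_i(v^{d_i}-\eta_i),\qquad |N|=\pm\prod_i(v-\eta_i)\prod_{\eta_i=1}d_i.$$
These numbers have the same $p$-part, because $(v^d-1)_p=(v-1)_pd_p$, $(v^d+1)_p=(v+1)_p$ and, for triality, $(v^8+v^4+1)_p=(v^2+v+1)_p$.

Put $H=\langle N\cap X\rangle$. By Lemma \ref{proper} it suffices to show that $|N:H|$ is prime to $p$. For a $\sigma$-invariant subset $J$ of $\Delta$ let $\mathbf G_J$ be generated by the root subgroups $\mathbf U_{\pm\alpha}$ with $\alpha\in J$. This group is $F$-stable and simply connected. Put $G_J=\mathbf G_J^F$, $T_J=T\cap G_J$ and $N_J=N\cap G_J$. As $\mathbf G$ is simply connected, $T$ is the direct product of the groups $T_J$ over the orbits $J$. For an orbit $J$ we have $N_J/T_J=\langle w_J\rangle$. So it is enough to prove, for each orbit $J$, that
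\begin{equation}\label{goal}
O_p(T_J)\leq H\quad\text{and}\quad H\cap N_J\not\leq T_J.
\end{equation}
Either $J$ has type $A_2$, or its roots are pairwise orthogonal.

{\it Case 1: $J$ has type $A_2$.} Here $G_J$ is $SL_3(q)$ if $\epsilon=-1$, and $SU_3(q)$ with $q\geq4$ if $\epsilon=1$. The group $T_J$ is cyclic of order $q^2-1$, and $N_J=T_J\langle t\rangle$ for an involution $t$ acting as $x\mapsto x^{-v}$. By Lemma \ref{small}, $H$ contains $t$ and the subgroup $[T_J,t]$, which has order $q-\epsilon$. This proves (\ref{goal}) for odd $p$.

Let $p=2$ and let $z$ generate $O_2(T_J)$. The group $N_J$ preserves a decomposition of the natural module into a plane and a line, and both $z$ and $t$ have determinant $-1$ on the plane. Also $(zt)^2=z^{1-v}$ is an involution. Thus $zt$ is an element of order 4 in a natural subgroup $SL_2(q)$ of $G_J$. By Lemma \ref{sl2} and the remark on transvections, $zt\in X$. Hence $z\in H$.

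{\it Case 2: the roots in $J$ are orthogonal and $q^{|J|}\geq4$.} Here $G_J\cong SL_2(q^{|J|})$. The elements of $N_J\setminus T_J$ generate $N_J$, and they lie in $X$ by Lemma \ref{sl2}. So $N_J\leq H$.

{\it Case 3: $J=\{\alpha\}$ and $q\leq3$.} Now $\epsilon=-1$. The argument of Case 2 applies provided that a nontrivial unipotent element $u$ of $G_J\cong SL_2(q)$ lies in $X$. Such an element belongs to an $F$-stable conjugate of $\mathbf U_\alpha$. The normalizer of $\mathbf U_\alpha$ in $\mathbf G$ is parabolic if $\alpha$ is long (all roots being long in the simply laced case). The same is true for short roots of $C_n$ and $F_4$ in characteristic 2 and of $G_2$ in characteristic 3. In these cases the $F$-stable conjugates of $\mathbf U_\alpha$ form a single $G$-class, by the Lang--Steinberg theorem.

Let $q=2$. It follows that $u$ is a transvection in a subgroup $SL_3(2)$, unless $u$ is a transvection of $G=SU_n(2)$ with $n\geq4$ or of $G=Sp_{2n}(2)$ with $n\geq3$. In these two cases $u$ lies in the abelian normal 2-subgroup $V$ of $2^4{:}SL_2(4)\leq SU_4(2)$ or of $2^6{:}SL_3(2)\leq Sp_6(2)$. An element $y$ of order 5, respectively 7, in the complement belongs to $X$ by Lemma \ref{proper}. Since $C_V(y)=1$, Lemma \ref{action} gives $u\in X$.

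Let $q=3$, so that $p=2$ and $N_J\cong Q_8$. Suppose that $\sigma$ has at least three orbits on $\Delta$, and let $K$ be the union of $J$ and an adjacent orbit. Then $G_K$ is a proper quasisimple subgroup of $G$. The index computation above, applied to $G_K$, shows that the Sylow 2-subgroups of $N_K$ are Sylow subgroups of $G_K$. By Lemma \ref{proper} they lie in $H$, and so $N_J\leq H$.

If $\sigma$ has at most two orbits, then $G$ is $SL_4(3)$, $G_2(3)$, ${}^3D_4(3)$ or $SU_3(3)$. In the first three groups $u$ is a transvection in a subgroup $SL_3(3)$, so $u\in X$. In the last one $N=4^2{:}S_3$ is generated by involutions, so $H=N$ by Lemma \ref{small}.
\end{proof}

In the next two lemmas $G$ is not a Suzuki or Ree group, $p\neq r$, and the multiplicative order $e$ of $q$ modulo $p$ is at least 3. Thus $p\geq5$ and $p\equiv1\pmod e$.

\begin{lemma}\label{classical} If $G$ is classical, then $p$ is settled.
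\end{lemma}
\begin{proof} Take $G$ to be the quasisimple classical group on the natural module $V$. Write $I(V)$ for the full isometry group, which is $GL(V)$ in the linear case. Then $|I(V):G|$ is prime to $p$, and $G$ contains all perfect subgroups of $I(V)$. We use the standard description of $P$ (see \cite{weir} and \cite[Section 4.10]{gls}). There is an orthogonal decomposition $V=V_0\oplus V_1\oplus\dots\oplus V_m$, where $V_1,\dots,V_m$ are isometric nondegenerate subspaces of least dimension subject to $p$ dividing $|I(V_i)|$, such that
$$P=(C_1\times\dots\times C_m)\rtimes R.$$
Here $C_i$ is a cyclic Sylow $p$-subgroup of $I(V_i)$, of order $(q^e-1)_p$, and $R$ is a Sylow $p$-subgroup of a group $S_m$ permuting the summands. If $R\neq1$, then $m\geq5$ and $R\leq A_m\leq G$, so $R$ is $X$-generated by Lemma \ref{alt}. It remains to show that $C_1\subseteq X$.

If $e$ is odd, then $I(V_1)$ contains $GL_e(q)$. If $e\equiv2\pmod4$, it contains $GU_{e/2}(q)$. If 4 divides $e$, it contains $Sp_e(q)$ or equals $O_e^-(q)$. Passing to extension fields, we find in these three cases that $C_1$ is a Sylow subgroup of a perfect subgroup $L$ of the form
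\begin{enumerate}
\item $SL_\ell(s)$, where $\ell$ is an odd prime and $s^\ell=q^e$;
\item $SU_\ell(s)$, where $\ell$ is an odd prime and $s^{2\ell}=q^e$;
\item $SL_2(q^{e/2})$ or $\Omega_4^-(q^{e/4})\cong L_2(q^{e/2})$.
\end{enumerate}
The group $SU_3(2)$ does not occur, because $p\geq5$. In case (3) the image of $C_1$ in $L_2(q^{e/2})$ is inverted by an involution. By Lemmas \ref{action} and \ref{small}, and on taking $p$-parts of preimages, we get $C_1\subseteq X$.

In cases (1) and (2) identify the natural module of $L$ with the field $E$ of order $q^e$, regarded as a space over its subfield $E_0$ with $[E:E_0]=\ell$. In case (2) the form is $\mathrm{Tr}_{E/E_0}(ab^{s^\ell})$. We can assume that $C_1$ acts by multiplications. A generator $y$ of $\mathrm{Gal}(E/E_0)$ is an element of $L$ of order $\ell$, and $C_1=[C_1,y]$. By the normal basis theorem $y$ is similar to the permutation matrix $y_0$ of an $\ell$-cycle. In case (2) we take $y_0$ with respect to an orthonormal basis, and recall that similar elements of $GU_\ell(s)$ are conjugate in $GU_\ell(s)$ \cite{wall}. So an automorphism of $L$ takes $y$ to $y_0$.

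If $\ell\geq5$, then $y_0\in X(A_\ell)$ because $A_\ell$ is good. If $\ell=3$, then $y_0$ is inverted by the negative of a transposition matrix, which lies in $X(L)$ by Lemma \ref{small}. In either case $y\in X(L)$, and Lemma \ref{action} gives $C_1\subseteq X$.
\end{proof}

\begin{lemma}\label{exceptional} If $G$ is exceptional, then $p$ is settled.
\end{lemma}
\begin{proof} Write $|G|_{r'}$ as a product of cyclotomic values $\Phi_j(q)$. The prime $p$ divides $\Phi_j(q)$ only if $j=ep^i$. A factor with $i>0$ occurs only for $E_8(q)$ with $e=4$, $p=5$ and $j=20$. The following list gives proper perfect subgroups of $G$ (see \cite{lss} and \cite[Chapter 4]{wilson}). Each is followed by values of $e$ for which, by the order formulas, its index is prime to $p$.
\begin{center}\small
\begin{tabular}{l|p{10cm}}
$G_2(q)$ & $A_2(q)$: 3;\quad ${}^2A_2(q)$: 6\\
$F_4(q)$ & ${}^3D_4(q)$: 3, 6, 12;\quad $B_4(q)$: 4, 8\\
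$E_6(q)$ & $F_4(q)$: 4, 6, 8, 12;\quad $A_5(q)$: 5;\quad $A_2(q)^3$: 3;\quad $A_2(q^3)$: 9\\
${}^2E_6(q)$ & $F_4(q)$: 3, 4, 8, 12;\quad ${}^2A_5(q)$: 10;\quad ${}^2A_2(q)^3$: 6;\quad ${}^2A_2(q^3)$: 18\\
$E_7(q)$ & $E_6(q)$: 3, 4, 5, 8, 9, 12;\quad ${}^2E_6(q)$: 6, 10, 18;\quad $A_7(q)$: 7;\quad ${}^2A_7(q)$: 14\\
$E_8(q)$ & $E_7(q)$: 7, 9, 14, 18;\quad $D_8(q)$: 8;\quad $SU_5(q^2)$: 4
\end{tabular}
\end{center}
Note that $e=6$ forces $q>2$. By Lemma \ref{proper} we are left with ${}^3D_4(q)$ for $e\in\{3,6,12\}$, and with $E_8(q)$ for
$$e\in\{3,5,6,10,12,15,20,24,30\}.$$
In these cases a Sylow $\Phi_e$-torus $\mathbf T$ is a maximal torus, and we can assume that $P\leq T=\mathbf T^F$. The order of $T$ is a power of $\Phi_e(q)$ and so is odd. Therefore the central element $-1$ of $W$ lifts to an involution of $N_G(\mathbf T)$, which inverts $P$. By Lemma \ref{action} it suffices to show that all involutions of $G$ lie in $X$. Their classes are given in \cite[Table 4.5.1]{gls} for odd $q$, and in \cite{as} and \cite[Chapter 22]{lise} for even $q$.

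The group ${}^3D_4(q)$ has one class of involutions for odd $q$. For even $q$ it has two, those of long and of short root elements. So each involution lies in a subgroup $SL_3(q)$ or, for even $q$, $L_2(q^3)$, and Lemma \ref{small} applies.

In $E_8(q)$ number the simple roots as in Bourbaki. Let $t_i$ be $h_{\alpha_i}(-1)$ for odd $q$ and $x_{\alpha_i}(1)$ for even $q$. For odd $q$ there are two classes of involutions, represented by $t_1$ and $t_1t_2$. For even $q$ there are four, of types $A_1$, $2A_1$, $3A_1$, $4A_1$, represented by $t_1$, $t_1t_2$, $t_1t_2t_6$ and $t_1t_2t_6t_8$. Let $\theta_6$ and $\theta_8$ be the highest roots of $E_6$ and $E_8$. The pairs
$$\{\alpha_1,\alpha_3\},\quad\{\alpha_2,-\theta_6\},\quad\{\alpha_6,\alpha_5\},\quad\{\alpha_8,-\theta_8\}$$
define four commuting subgroups $SL_3(q)$. Using diagonal maps into products of these subgroups, we see that each representative is the image of an involution under a homomorphism $SL_3(q)\to G$. By Lemma \ref{small} it lies in $X$.
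\end{proof}

\begin{lemma}\label{ree} If $G$ is a Suzuki or Ree group and $p\neq r$, then $p$ is settled.
\end{lemma}
\begin{proof} Let $G$ be $Sz(q)$ or ${}^2G_2(q)$. There is one class of involutions, and ${}^2G_2(q)$ contains $L_2(q)$, so all involutions lie in $X$. Either $P$ is an elementary abelian 2-group, or it is cyclic of odd order and inverted by an involution. Hence $P\subseteq X$.

Let $G={}^2F_4(q)$ with $q\geq8$. Then
$$|G|=q^{12}(q^2-1)^2(q^2+1)^2(q^2-q+1)(q^4-q^2+1),$$
and $G$ has subgroups $SU_3(q)$, $Sp_4(q)$ and $Sz(q)\times Sz(q)$ \cite{malle}. One of them has index prime to $p$, unless $p$ divides $q^4-q^2+1$. In that case $P$ lies in a maximal torus of odd order, and as in Lemma \ref{exceptional} it is inverted by an involution.

There are two classes of involutions, with centralizers of orders $q^{12}(q-1)(q^2+1)$ and $q^{10}(q^2-1)$ \cite[(18.6)]{as}. Neither order is divisible by 15. An involution in a factor of $Sz(q)\times Sz(q)$ commutes with an element of order 5, and an involution in $SU_3(q)$ commutes with an element of order 3. So these represent both classes, and all involutions lie in $X$ by Lemma \ref{small}. Hence $P\subseteq X$.
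\end{proof}

Lemmas \ref{defining} and \ref{torus}--\ref{ree} cover all primes, so $S$ is good.

\section{Commutators in the sporadic groups}
Finally let $G=S$ be a sporadic group or the Tits group. We use the notation of the Atlas \cite{atlas}. Information on classes and subgroups is taken from there and from \cite[Chapter 5]{wilson}. For the subgroups $L_2(71)$ and $59{:}29$ of the Monster see \cite{hw} and \cite{dlpp}. Each of the groups $S$ contains $A_5$, and $X(A_5)=A_5$ by Lemmas \ref{action} and \ref{small}. In particular, if $S$ has only one class of involutions, then this class lies in $X$.

\begin{table}[p]
\caption{Subgroups containing Sylow subgroups}\label{spor}
\centering\footnotesize
\begin{tabular}{l|p{9.3cm}|l}
$S$ & Subgroups & Left\\ \hline
$M_{11}$ & $A_6$ [3, 5], $L_2(11)$ [11] & 2\\
$M_{12}$ & $M_{11}$ [5, 11] & 2, 3\\
$M_{22}$ & $2^4{:}A_6$ [2, 3, 5], $A_7$ [7], $L_2(11)$ [11] & \\
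$M_{23}$ & $M_{22}$ [2, 3, 5, 7, 11], $23{:}11$ & \\
$M_{24}$ & $2^4{:}A_8$ [2], $3.A_6$ [3], $M_{23}$ [5, 7, 11, 23] & \\
$J_1$ & $L_2(11)$ [3, 5, 11], $7{:}2$, $19{:}2$ & 2\\
$J_2$ & $2^{1+4}{:}A_5$ [2], $U_3(3)$ [3, 7] & 5\\
$J_3$ & $2^{1+4}{:}A_5$ [2, 5], $L_2(17)$ [17], $L_2(19)$ [19] & 3\\
$J_4$ & $2^{11}{:}M_{24}$ [2, 3, 5, 7, 23], $U_3(11)$ [11, 37], $L_2(32)$ [31], $29{:}7$, $43{:}7$ & \\
$HS$ & $4^3{:}L_3(2)$ [2], $U_3(5)$ [3, 5, 7], $M_{22}$ [11] & \\
$McL$ & $M_{22}$ [2, 7, 11], $U_4(3)$ [3], $U_3(5)$ [5] & \\
$Suz$ & $2^{1+6}.U_4(2)$ [2], $3^5{:}M_{11}$ [3, 11], $G_2(4)$ [5, 7, 13] & \\
$Co_3$ & $2.S_6(2)$ [2], $3^5{:}M_{11}$ [3], $McL$ [5, 7, 11], $M_{23}$ [23] & \\
$Co_2$ & $2^{1+8}{:}S_6(2)$ [2], $McL$ [3, 5, 7, 11], $M_{23}$ [23] & \\
$Co_1$ & $2^{11}{:}M_{24}$ [2, 11, 23], $3^6{:}2.M_{12}$ [3], $5^3{:}A_5$ [5], $A_7\times L_2(7)$ [7], $3.Suz$ [13] & \\
$He$ & $2^{1+6}.L_3(2)$ [2], $3.A_7$ [3], $S_4(4)$ [5, 17], $7^2{:}SL_2(7)$ [7] & \\
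$Ru$ & $2^{3+8}{:}L_3(2)$ [2], ${}^2F_4(2)'$ [3, 13], $U_3(5)$ [5, 7], $L_2(29)$ [29] & \\
$O'N$ & $4^3.L_3(2)$ [2], $J_1$ [5, 11, 19], $L_3(7)$ [7], $L_2(31)$ [31] & 3\\
$Fi_{22}$ & $2^{10}{:}M_{22}$ [2, 7, 11], $O_7(3)$ [3, 13], $O_8^+(2)$ [5] & \\
$Fi_{23}$ & $2.Fi_{22}$ [2, 5, 7, 11, 13], $S_8(2)$ [17], $L_2(23)$ [23] & 3\\
$Fi_{24}'$ & $2^{11}.M_{24}$ [2], $3^7.O_7(3)$ [3], $He$ [7], $Fi_{23}$ [5, 11, 13, 17, 23] & 29\\
$HN$ & $3^{1+4}{:}2.A_5$ [3], $5^{2+1+2}.2.A_5$ [5], $A_{12}$ [7, 11], $U_3(8)$ [19] & 2\\
$Ly$ & $2.A_{11}$ [2, 7, 11], $3^5{:}M_{11}$ [3], $G_2(5)$ [5, 31], $37{:}2$, $67{:}2$ & \\
$Th$ & $2^5.L_5(2)$ [2, 31], $5^2{:}SL_2(5)$ [5], ${}^3D_4(2)$ [7, 13], $U_3(8)$ [19] & 3\\
$B$ & $2^{1+22}.Co_2$ [2], $Fi_{23}$ [3, 11, 13, 17, 23], $HN$ [5, 19], $Th$ [7, 31], $47{:}23$ & \\
$M$ & $2^{1+24}.Co_1$ [2], $3^{1+12}.2.Suz$ [3], $5^{1+6}{:}2.J_2$ [5], $7^{1+4}{:}2.A_7$ [7], $11^2{:}SL_2(5)$ [11], $13^2{:}SL_2(13)$ [13], $2.B$ [17, 19, 23, 31, 47], $3.Fi_{24}'$ [29], $3^8.O_8^-(3)$ [41], $L_2(71)$ [71], $59{:}29$ & \\
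${}^2F_4(2)'$ & $L_3(3)$ [3, 13], $L_2(25)$ [5] & 2
\end{tabular}
\end{table}

We will also need Puig's Hyperfocal Subgroup Theorem \cite{puig}. It states that if $P$ is a Sylow $p$-subgroup of a finite group $A$, then $P\cap O^p(A)$ is generated by the subgroups $[Q,x]$, where $Q\leq P$ and $x$ is a $p'$-element of $N_A(Q)$.

\begin{lemma}\label{sporadic} If $S$ is a sporadic group or the Tits group, then $S$ is good.
\end{lemma}
\begin{proof} Table \ref{spor} has entries of two kinds. An entry followed by square brackets is a proper perfect subgroup whose index is prime to each bracketed prime. These primes are settled by Lemma \ref{proper}. An entry $p{:}\ell$ without brackets is a Frobenius group $P\langle y\rangle$ of order $p\ell$, with $P$ a Sylow subgroup of $S$. In each such case either $\ell=2$ and $S$ has one class of involutions, or $\ell^2$ does not divide $|S|$ and $\ell$ is bracketed in the same row. Thus $y\in X$ and $P=[P,y]\subseteq X$. We now treat the primes in the last column.

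Let $S$ be $M_{11}$, $M_{12}$ or ${}^2F_4(2)'$. Every nontrivial element of odd order has prime order. Subgroups of the same odd prime order are conjugate, except that $M_{12}$ has two classes of order 3. One of these meets $M_{11}$ and the other meets a transitive subgroup $L_2(11)$. Hence the table and Lemma \ref{proper} show that $X$ contains all elements of odd order. This settles $p=3$ in $M_{12}$. By the Hyperfocal Subgroup Theorem and Lemma \ref{action} it also settles $p=2$ in all three groups.

For $J_1$ with $p=2$ and $O'N$ with $p=3$, the group $P$ is elementary abelian and $S$ has one class of elements of order $p$. This class meets $A_5$, so $P\subseteq X$. For $J_2$ with $p=5$, the normalizer $5^2{:}D_{12}$ acts irreducibly on $P$. Since $P\cap X\neq1$, the group $P$ is $X$-generated.

Let $S$ be $J_3$ or $Th$, and $p=3$. There is one class of involutions, and $P$ is normalized by an involution $t$. We have $P=[P,t]C_P(t)$, so by Lemma \ref{action} it suffices to show that all 3-elements of $C=C_S(t)$ lie in $X$. The group $C/O_2(C)$ is $A_5$ or $A_9$. Each of its 3-elements is inverted by an involution, and so lies in $X(C/O_2(C))$ by Lemmas \ref{alt} and \ref{action}. Each therefore lifts to a 3-element of $X(C)$. It remains to note that two 3-elements of $C$ with the same image modulo $O_2(C)$ are conjugate.

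Let $S$ be $Fi_{23}$ or $Fi_{24}'$. The normal subgroup $V=2^{11}$ of $2^{11}.M_{23}$, respectively $2^{11}.M_{24}$, meets every class of involutions of $S$. An element $y$ of order 23 normalizing $V$ lies in $X$ by the table, and $V=[V,y]$. So all involutions lie in $X$. It follows that the subgroup $O_8^+(3){:}S_3$ of $Fi_{23}$ and the subgroup $29{:}2$ of $Fi_{24}'$ are $X$-generated. Their indices are prime to 3 and 29 respectively, and Lemma \ref{proper} applies.

Lastly let $S=HN$ and $p=2$. Both classes of involutions meet $A_{12}$, so they lie in $X$ by Lemma \ref{alt}. The maximal subgroup $2^3.2^2.2^6.(3\times L_3(2))$ contains a subgroup $H=Q.L_3(2)$, with $|Q|=2^{11}$, of odd index in $S$. An element $y\in H$ of order 7 lies in $X$ by the table. Since $C_S(y)\cong7\times A_5$, the group $C_Q(y)$ is elementary abelian and hence is contained in $X$. Therefore $Q=[Q,y]C_Q(y)$ is $X$-generated. So is $H$, which is generated by $Q$ and the $H$-conjugates of $y$. Now Lemma \ref{proper} settles $p=2$.
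\end{proof}

By the classification of finite simple groups, this completes the induction and the proof of Theorem \ref{simple}.

\end{document}
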